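\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbf E}
\newcommand{\A}{\mathbf A}
\newcommand{\U}{\mathbf U}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\FF}{\mathbf F}
\newcommand{\nn}{\mathbf n}
\newcommand{\N}{\mathsf N}
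\newcommand{\hb}{\mathsf h}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\app}{\mathrm{app}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\allowdisplaybreaks[2]
\title{Feibelman's surface law for Maxwell scattering\\
by a self-consistent quantum electron gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Feibelman's surface correction to Drude scattering from a quantum
model with electron spill-out. The metal is a neutral jellium of any smooth
shape and any density. Its electrons are in the zero-temperature Hartree
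ground state, with no confining wall, and their response in the random phase
approximation is coupled to the full Maxwell equations. Let $\eta$ be the
ratio of the microscopic length to the particle size. At fixed positive
damping, the far-field operator equals the Drude operator plus Feibelman's
correction of order $\eta$, with an error $O(\eta^{1+\delta})$ for a universal
$\delta>0$. The parameter $d_\parallel$ vanishes, and $d_\perp$ is given by a
uniquely solvable problem on the line which does not depend on the shape.
We also approximate the field inside the surface layer, and we prove a
spectral representation of $d_\perp$ whose total weight is fixed by the
spilled-out charge. No spectral gap, positivity of the work function, or
decay of the surface profile is assumed.
\end{abstract}

\section{Introduction}\label{sec:intro}

To leading order, a metallic particle scatters light as a body with the Drude
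permittivity and a sharp boundary. The resulting plasmonic resonances are well
understood through layer potentials \cite{AMRZ,ARYZ}. The boundary of a real
metal is not sharp. The electron density falls off across a layer of atomic
width, part of it lies beyond the ionic edge \cite{LangKohn}, and light creates
electron--hole pairs in this layer. These effects shift and broaden the
resonances of small particles.

Feibelman \cite{Feibelman} summarized the layer by two frequency-dependent
lengths, $d_\perp$ and $d_\parallel$, computed from the quantum response of a
flat surface. They are now used in transmission conditions on curved particles
\cite{ApellLjungbert,Christensen,Yang}. Ammari, Lee, Ruiz, and Yu \cite{ALRY}
recently justified such a condition, with errors $O(\eta^2)$ and $O(\eta^3)$ at
first and second order, when the electrons form a uniform fluid behind a hard
wall. That model has no spill-out and no electron--hole pairs. They leave open
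the derivation of a quantitative surface law from a self-consistent
microscopic model with spill-out or tunnelling.

The aim of this paper is to solve this problem for spill-out. We take a neutral
jellium occupying $D/\eta$, where $D$ is smooth and bounded. The electrons are
in their Hartree ground state and respond according to the linearized
time-dependent Hartree equation, that is, in the random phase approximation.
The wavelength is comparable to the particle size. For an incident Herglotz
wave with density $\mathbf a$, let $\FF_\eta$ be the far field of this system
and $\FF_0$ that of the Drude problem. Theorem~\ref{thm:main} proves
\[
 \norm{\FF_\eta-\FF_0+\eta\,d_\perp\,\cL f_0}_{L^2(\Sph)}
 \leq C\eta^{1+\delta}\norm{\mathbf a}_{L^2(\Sph)}.
\]
Here $f_0$ is the classical surface charge and $\cL v$ is the far field
produced by the jump $\jump{\E_\tau}=\nabla_\Gamma v$. This is Feibelman's law
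with $d_\parallel=0$. Theorem~\ref{thm:d} identifies $d_\perp$ with the centroid
of the charge induced at a flat surface and proves
\[
 d_\perp=\frac1{\omega_p^2-\lambda}
 \Bigl(2q+\omega_p^2\int_{[0,\infty)}\frac{\dd\nu(s)}{s-\lambda}\Bigr),
 \qquad \lambda=\omega(\omega+\ii\gamma).
\]
The number $q>0$ is the spilled-out charge per unit area, and $\nu$ is a
positive measure of mass $2q$. At imaginary frequencies $d_\perp$ is therefore
positive, whereas the hydrodynamic hard-wall value is negative.

The main difficulty is that the equilibrium is itself unknown. It has no
spectral gap, and Friedel oscillations are expected to carry the influence of
the surface far into the metal. The correction we seek comes from a fraction
$\eta$ of the electrons, so all bulk errors must be smaller than that. We use
three tools. A localized monotonicity inequality compares any two ground states
and shows that most of the surface is close to a unique planar profile. At
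nonreal frequency the response is exponentially local, and a commutator
identity bounds its deviation from the Drude law by the equilibrium electric
field. Finally, reciprocity converts an $L^2$ approximation of the layer into a
far-field estimate of twice the order.

Bulk permittivities of insulating crystals were derived from the Hartree model
by Canc\`es and Lewin \cite{CancesLewin} and, at nonzero frequency, by Canc\`es
and Stoltz \cite{CancesStoltz}. Local and slab-shaped perturbations of the
Fermi sea are studied in \cite{FLLS,CCS}, and screening at positive temperature
in \cite{Levitt}. Our treatment of the equilibrium borrows two ideas from
Thomas--Fermi--von Weizs\"acker theory: universal bounds from the maximum
principle \cite{Solovej90}, and uniqueness from localized convexity \cite{CLL}.
For hydrodynamic models, the surface law was obtained formally in
\cite{Schnitzer}, a spectral theory is given in \cite{LRY}, and spill-out is
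computed in \cite{Toscano}. The expression of $d_\perp$ through the response
outside the jellium edge is due to Liebsch \cite{Liebsch}, and the link between
its spectral weight and spill-out to Persson and Apell \cite{PerssonApell}. We
prove both for the present model. We know of no earlier proof that these
planar quantities govern scattering by a finite quantum particle.

The paper is organized as follows. Section~\ref{sec:model} states the model.
Sections~\ref{sec:bounds} and~\ref{sec:profile} treat the ground state, and
Section~\ref{sec:response} the response operator. Section~\ref{sec:planar}
constructs $d_\perp$, and Section~\ref{sec:farfield} proves the scattering
estimates.

\section{Geometry and governing equations}\label{sec:model}

\subsection{Geometry and notation}

Let $D\subset\R^3$ be a bounded open set with $C^\infty$ boundary $\Gamma$. It
may have several components. We use microscopic units, in which the kinetic
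energy is $-\Delta$ and the Coulomb kernel is $(4\pi|x|)^{-1}$. Spin is
omitted, since its degeneracy can be scaled out. Put $L=1/\eta$. The metal
occupies $D_L=LD$, with boundary $\Gamma_L$ and outward normal $\nn$. The signs
$+$ and $-$ denote vacuum and metal traces, $\jump{\cdot}$ is their difference,
and the subscripts $n$ and $\tau$ denote normal and tangential parts.

Let $t$ be the signed distance to $\Gamma_L$, positive in the vacuum. In a
collar $|t|<c_0L$ we write $x=y+t\nn(y)$ with $y\in\Gamma_L$, so that
$\dd x=(1+O(|t|/L))\dd t\dd S$. Smooth functions on $\Gamma$ are carried to
$\Gamma_L$ by dilation and extended as constants along normals. Their gradients
are $O(1/L)$. Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-1,1]$, and set $\chi_R=\chi(t/R)$. The cutoff of a ball $B_{R}(x_0)$ is the
function $\chi(|x-x_0|/R)$. All pairings $\pair\cdot\cdot$ are \emph{bilinear}.
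Norms without a subscript are $L^2$ norms or operator norms. Constants $C,c>0$
never depend on $L$.

\subsection{The Hartree ground state}

A \emph{Fermi state} is a pair $(V,\N)$, where $V$ is a bounded real function
and $\N$ is a real self-adjoint operator on $L^2(\R^3)$ such that
\[
 \one(h<0)\leq\N\leq\one(h\leq0),\qquad h=-\Delta+V.
\]
Then $\N$ commutes with $h$, and $\N^{1/2}$ maps $L^2$ into bounded continuous
functions. Put $\hh=L^2(\R^3)$ and define $\Psi(x)\in\hh$ by
$(\N^{1/2}g)(x)=\pair{\Psi(x)}g_\hh$. With the bounded operator
$\hb=h\one(h\leq0)$ acting on $\hh$, we have
\begin{equation}\label{eq:H}
 H\Psi=0,\qquad H=-\Delta_x+V(x)-\hb .
\end{equation}
The operator $H$ is self-adjoint on $L^2(\R^3;\hh)$. The electron density is
$\rho=|\Psi|^2$, and we set $\sigma=|\Psi|^2+|\nabla\Psi|^2$. The state is
\emph{self-consistent} for a background $b$ if
\[
 -\Delta V=\rho-b .
\]
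A constant potential $V=s$ gives a Fermi state with density
$\varrho(s)=\max(-s,0)^{3/2}/(6\pi^2)$.

Fix $\bar n>0$, define $\mu>0$ by $\varrho(-\mu)=\bar n$, and let
$b=\bar n\one_{D_L}$. The \emph{ground state} of the particle is any real
minimizer of the reduced Hartree--Fock energy
\[
 \Tr(-\Delta\N)+\frac12\int|\nabla\phi|^2,\qquad
 \phi=(4\pi|x|)^{-1}*(\rho-b),
\]
over $0\leq\N\leq1$ with $\Tr\N=\int b$. A minimizer exists, and there is a
constant $w\geq0$ such that $(\phi+w,\N)$ is a Fermi state. This is standard;
see \cite{Solovej91} for atoms. Indeed, the convex problem with
$\Tr\N\le\int b$ has a real minimizer with a multiplier $w\ge0$. If the
inequality were strict, then $w=0$, and the attractive Coulomb tail of $\phi$
would give infinitely many filled levels. Since $\rho\in L^1\cap L^3$, the
function $\phi$ is continuous and vanishes at infinity.

\subsection{Linear response and scattering}

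Let $\lambda\in\C\setminus[0,\infty)$ and write $\lambda=z^2$ with
$\operatorname{Im}z>0$. For a vector field $\E$ and an $\hh$-valued function
$Y$, define
\begin{gather}
 X_\E\Psi=\E\cdot\nabla\Psi+\diver(\E\Psi),\qquad
 \cY\E=H(H^2-\lambda)^{-1}X_\E\Psi,\notag\\
 \cJ Y=2\pair{\nabla\Psi}Y_\hh-2\pair\Psi{\nabla Y}_\hh,\qquad
 T=\cJ\cY,\qquad \Pi=-\lambda^{-1}(2\rho-T).\label{eq:Pi}
\end{gather}
Since $\pair{\E'}{\cJ Y}=2\pair{X_{\E'}\Psi}Y$, the operators $T$ and $\Pi$ are
symmetric. In terms of real orbitals $\psi_i$ with energies $e_i$ and
occupations $n_i$,
\[
 \pair{\E'}{T\E}=2\sum_in_i\Bigl\langle X_{\E'}\psi_i,
 \frac{h-e_i}{(h-e_i)^2-\lambda}X_\E\psi_i\Bigr\rangle .
\]
Thus $\PP=\Pi\E$ is Kubo's formula for the polarization induced by the total
field $\E$. It results from linearizing
$\ii\dot\N=[(-\ii\nabla+\A)^2+V,\N]$ at frequency $z$. The terms $2\rho$ and $T$
come from the diamagnetic and paramagnetic currents. Damping is included by
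taking $\lambda=\omega(\omega+\ii\gamma)$, which gives every electron--hole
transition the damping rate $\gamma$. The Drude counterpart of $\Pi$ is
\[
 \Pi_0=-2b/\lambda=(\eps-1)\one_{D_L},\qquad
 \eps=1-\omega_p^2/\lambda,\qquad \omega_p^2=2\bar n .
\]

Let $k=\kappa/L$ be the vacuum wave number and $\cP$ the orthogonal projection
onto gradients. The outgoing solution of $\curl\curl\E-k^2\E=k^2\PP$ is
$\cG\PP$, where
\[
 \cG=\cK-\cP,\qquad \cK=k^2(-\Delta-k^2-\ii0)^{-1}(\Id-\cP).
\]
Let $\cX_\pm$ be the spaces with norms
$\norm\E_\pm=\norm{(1+|x|/L)^{\pm3/4}\E}$. The projection $\cP$ is bounded on
both, because the squared weights belong to the class $A_2$
\cite[Chapter~V]{Stein}. For $\kappa>0$ and $s>1/2$, the outgoing resolvent of
$-\Delta$ maps $L^2$ with weight $(1+|x|)^s$ into $H^2$ with weight
$(1+|x|)^{-s}$, and is norm-continuous in $\kappa$ \cite{Agmon}. After dilation
this shows that $\cK:\cX_+\to\cX_-$ is compact, with norm independent of $L$,
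and that
\begin{equation}\label{eq:curl}
 \norm{\cG\curl\A}_-\leq CL^{-1}\norm\A_+ .
\end{equation}

The incident field is
$\E^\inc=\int_{\Sph}\mathbf a(d)e^{\ii kd\cdot x}\dd S(d)\in\cX_-$, where
$\mathbf a\in L^2(\Sph)^3$ is tangential. The quantum and Drude scattering
problems are
\begin{equation}\label{eq:scattering}
 \E=\E^\inc+\cG\Pi\E,\qquad \E_0=\E^\inc+\cG\Pi_0\E_0
 \qquad\text{in }\cX_-.
\end{equation}
Given a second tangential density $\mathbf a'$, put
$\E'^{\,\inc}=\int\mathbf a'(d)e^{-\ii kd\cdot x}\dd S(d)$, and let $\E_0'$ be
the corresponding Drude solution. The far field $\FF$ of a polarization $\PP$,
in units of the particle size, is characterized by
\begin{equation}\label{eq:far}
 \int_{\Sph}\FF\cdot\mathbf a'\dd S
 =\frac{\kappa^2\eta^3}{4\pi}\pair{\E'^{\,\inc}}\PP .
\end{equation}
We write $\FF_\eta$ and $\FF_0$ for the far fields of $\Pi\E$ and $\Pi_0\E_0$.

\subsection{The asymptotic regime}

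The set $D$ and the density $\bar n$ are fixed, $(\omega,\gamma,\kappa)$ ranges
over a compact subset of $(0,\infty)^3$, and $\eta\downarrow0$. As in
\cite{ALRY}, the electromagnetic size $\kappa$ stays of order one, so
retardation is kept. Sections~\ref{sec:response} and~\ref{sec:planar} hold for
all $\lambda\notin[0,\infty)$, with locally uniform constants.

\section{Uniform bounds for the ground state}\label{sec:bounds}

We first record two properties of arbitrary Fermi states.

\begin{lemma}[Local bounds]\label{lem:local}
If $V\geq-R^{-2}$ on $B_R(x)$, then $\rho(x)\leq CR^{-3}$ with a universal $C$.
If $|V|\leq M$, then $\sigma(x)\leq C_M\int_{B_1(x)}\rho\leq C_M'$. If also
$|\nabla V|\leq M$, then $\Psi$ is bounded in $C^{2,1/2}(\R^3;\hh)$ in terms of
$M$.
\end{lemma}
\begin{proof}
We have $\rho(x)\leq\sup|\psi(x)|^2$, where $\psi$ runs over unit vectors in
$\ran\one(h\leq0)$. For $s\leq0$ the function $u(s)=e^{-sh}\psi$ has norm at most
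one, and $(\partial_s-\Delta)|u|^2\leq2R^{-2}|u|^2$ on $B_R(x)$. The parabolic
mean value inequality gives
\[
 |\psi(x)|^2\leq CR^{-5}\int_{-R^2}^0\norm{u(s)}^2\dd s\le CR^{-3}.
\]
By \eqref{eq:H} and $\hb\le0$,
\begin{equation}\label{eq:laprho}
 \Delta\rho=2|\nabla\Psi|^2+2\pair\Psi{(V-\hb)\Psi}_\hh\geq2V\rho .
\end{equation}
If $|V|\le M$, this bounds $\rho$ by its local integral. The remaining claims
are interior gradient and Schauder estimates for $\pair\Psi g_\hh$ with $|g|=1$,
using \eqref{eq:H} and $\norm\hb\le M$.
\end{proof}

\begin{lemma}[Localized monotonicity]\label{lem:monotone}
For any two Fermi states and any real $\theta\in C_c^\infty(\R^3)$,
\begin{equation}\label{eq:monotone}
 \int\theta^2(V_1-V_2)(\rho_1-\rho_2)\leq\int|\nabla\theta|^2(\rho_1+\rho_2).
\end{equation}
\end{lemma}
\begin{proof}
We use a trace inequality of Berezin--Lieb type. Let $h_i^-=-\hb_i\geq0$ and
\[
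 \mathcal E_{ij}=\int|\nabla(\theta\Psi_j)|^2+V_i\theta^2\rho_j .
\]
This is the sum of the quadratic form of $h_i$ over the vectors
$\theta\N_j^{1/2}g_m$, where $(g_m)$ is an orthonormal basis. Since
$h_i\geq-h_i^-$ and $\N_j\leq1$, we get
$\mathcal E_{ij}\geq-\Tr(\theta h_i^-\theta)$. Integration by parts in
\eqref{eq:H}, together with $h_i\N_i=-h_i^-$, gives
$\mathcal E_{ii}=-\Tr(\theta h_i^-\theta)+\int|\nabla\theta|^2\rho_i$. Hence
$\mathcal E_{ii}-\mathcal E_{ij}\leq\int|\nabla\theta|^2\rho_i$. Add the cases
$(i,j)=(1,2)$ and $(2,1)$.
\end{proof}

\begin{proposition}[Bounds independent of the size]\label{prop:bounds}
Fix $K\ge1$ with $\overline D\subset B_K(0)$. For $L\geq1$ the ground state
satisfies
\[
 |V|+|\nabla V|\leq M,\qquad \sigma(x)\leq C(1+|x|/L)^{-3/2},\qquad
 \int_{|x|>2KL}\rho\leq CL,
\]
where $M$ depends only on $\bar n$.
\end{proposition}
\begin{proof}
Suppose that $m=-\inf V>0$. Since $V\to w\geq0$ at infinity, the infimum is
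attained at a point $x_0$. Let $G_R$ be the Dirichlet Green function of
$B_R(x_0)$ with pole $x_0$. Green's formula gives
\[
 \frac1{4\pi R^2}\int_{\partial B_R(x_0)}(V+m)+\int G_R\rho=\int G_Rb\leq C,
 \qquad R\leq2 .
\]
Both terms on the left are nonnegative, so $\int_{B_1(x_0)}(V+m+\rho)\leq C$.
Take a translate $\theta$ of a fixed function, supported in $B_1(x_0)$, with
$\int\theta^2=1$. Choose $s>0$, depending only on $\bar n$, so that
$\varrho(-s)\geq1+\int\theta^2\rho$. Apply \eqref{eq:monotone} with $V_2=-s$, and
write $V+s=(V+m)-(m-s)$. This yields
\[
 (m-s)\Bigl(\varrho(-s)-\int\theta^2\rho\Bigr)\leq C(1+\varrho(-s)).
\]
Thus $m\leq C$, and $\rho\leq C$ by Lemma~\ref{lem:local}.

For the upper bound put $M_1=\frac12+\sup\rho$ and $u=\max(V+\rho-M_1,0)$. Where
$u>0$ we have $V>\frac12$, so \eqref{eq:laprho} gives $\Delta(V+\rho)\geq b$.
Hence $u$ is subharmonic on $\R^3$. By Lemma~\ref{lem:local}, $\rho\to0$ at
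infinity. If $w\leq M_1$, then $u\to0$ at infinity and $u=0$. Suppose that
$w>M_1$, and denote spherical means about the origin by a bar. For $R\ge KL$,
neutrality and Newton's theorem give
\begin{equation}\label{eq:newton}
 \bar\phi(R)=-\frac1{4\pi}\int_{|x|>R}\rho(x)
 \Bigl(\frac1R-\frac1{|x|}\Bigr)\dd x=o(1/R).
\end{equation}
Therefore $\bar u(\infty)-\bar u(R)\leq o(1/R)$. Since
$R^2\bar u'(R)=(4\pi)^{-1}\int_{B_R}\Delta u$ is nonnegative and nondecreasing,
it must vanish identically. Then $u$ is a positive constant, which contradicts
$\Delta u\geq b$. We conclude that $V\leq M_1$ and $w\le M_1$. The gradient bound
follows from $|\Delta V|\leq C$.

Now $|\phi|\leq C$, and \eqref{eq:newton} at $R=KL$ gives the last estimate.
Outside $B_{KL}$ the function $\phi$ is superharmonic, so
$V\geq\phi\geq-CL/|x|$ there. For $|x|\geq2KL$ we may thus use
Lemma~\ref{lem:local} with $R=c(|x|/L)^{1/2}$. This gives the decay of $\rho$,
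and then that of $\sigma$.
\end{proof}

\begin{lemma}[Comparison of self-consistent states]\label{lem:compare}
Consider self-consistent states with $|V|\leq M$ and $0\leq b\leq\bar n$, and
concentric balls with $R\geq1$. Any two such states satisfy
\begin{equation}\label{eq:compare}
 \int_{B_R}|\nabla(V_1-V_2)|^2\leq CR+C\int_{B_{2R}}|b_1-b_2| .
\end{equation}
If $b=0$ on $B_{4R}$, then $\int_{B_R}\sigma\leq CR$. If $b=\bar n$ on $B_{4R}$,
then
\begin{equation}\label{eq:bulk}
 \int_{B_R}|\nabla V|^2\leq CR,\qquad
 \int_{B_R}|\nabla^2V|^2\leq CR^{5/3},\qquad |\overline V+\mu|\leq C/R,
\end{equation}
where $\overline V=\int\theta^2V/\int\theta^2$ and $\theta$ is the cutoff of
$B_R$.
\end{lemma}
\begin{proof}
For $g=V_1-V_2$ we have
\[
 \int\theta^2|\nabla g|^2=\int\theta^2g(-\Delta g)+\frac12\int g^2\Delta(\theta^2).
\]
The last term and the right side of \eqref{eq:monotone} are $O(R)$. This proves
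\eqref{eq:compare}. If $b=0$ on $B_{4R}$, let $\theta_2$ be the cutoff of
$B_{2R}$. Then $\int\theta_2\rho=-\int V\Delta\theta_2\leq CR$, and
Lemma~\ref{lem:local} applies.

Let $b=\bar n$ on $B_{4R}$. The first bound in \eqref{eq:bulk} is
\eqref{eq:compare} with $V_2=-\mu$ and $b_2=\bar n$. Since $\rho$ is bounded in
$C^{2,1/2}$, we have $|\nabla^4V|\leq C$ on $B_R$. The second bound follows from
the interpolation inequality
\[
 \norm{\nabla^2V}_{L^2(B_R)}\leq
 C\norm{\nabla V}_{L^2(B_R)}^{2/3}\norm{\nabla^4V}_{L^2(B_R)}^{1/3}
 +CR^{-1}\norm{\nabla V}_{L^2(B_R)}.
\]
For the third, put $s=(\overline V-\mu)/2$. By \eqref{eq:monotone},
$\int\theta^2(V-s)(\rho-\varrho(s))\leq CR$. The first identity of this proof,
with $g=V-s$, gives $\int\theta^2(V-s)(\rho-\bar n)\geq-CR$. Subtracting, and
using $\overline V-s=s+\mu$, we find
$(\bar n-\varrho(s))(s+\mu)\leq CR^{-2}$. The left side is at least
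$c(s+\mu)^2$, because $\varrho$ is nonincreasing, $\varrho'(-\mu)<0$, and $s$ is
bounded.
\end{proof}

Apply the lemma in balls of radius $|t(x)|/8$ centred at $x$. For $p>1$ we have
$\int_{R<|t|<CL}|t|^{-p}\dd x\leq C_pL^2R^{1-p}$, and
Proposition~\ref{prop:bounds} covers the region $|x|>2KL+1$. Thus, for
$8\leq R\leq L$,
\begin{equation}\label{eq:tails}
 \int_{t>R}\sigma+\int_{t<-R}|\nabla V|^2\leq\frac{CL^2}R,\qquad
 \int_{t<-R}\bigl(|\nabla^2V|^2+|\rho-\bar n|^2\bigr)\leq\frac{CL^2}{R^{1/3}} .
\end{equation}

\section{The surface profile}\label{sec:profile}

We now identify the state near the surface. In planar statements, $t$ is the
coordinate normal to a fixed plane and $b_*=\bar n\one_{t<0}$.

\begin{proposition}[The semi-infinite jellium]\label{prop:planar}
There is exactly one self-consistent Fermi state $(V_*,\N_*)$ for $b_*$ whose
bounded potential depends only on $t$. For $R\geq8$,
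\begin{equation}\label{eq:tails1d}
 \int_R^\infty\sigma_*\dd t\leq\frac CR,\qquad
 \int_{-\infty}^{-R}|\rho_*-\bar n|^2\dd t\leq\frac C{R^{1/3}},\qquad
 \Bigl|\int\chi_R(\rho_*-b_*)\dd t\Bigr|\leq\frac CR .
\end{equation}
The spilled-out charge $q=\int_0^\infty\rho_*\dd t$ is positive.
\end{proposition}
\begin{proof}
Take a sequence of self-consistent states with $|V|\leq M$ and
$0\le b\le\bar n$, whose backgrounds converge in $L^1_{\rm loc}$. Along a
subsequence, the potentials converge in $C^1_{\rm loc}$ and the kernels
$\pair{\Psi(x)}{\Psi(x')}_\hh$ converge locally uniformly. The Hamiltonians
converge in the strong resolvent sense. The inequalities
$F_-(h)\leq\N\leq F_+(h)$, for bounded continuous $F_-\leq\one_{(-\infty,0)}$ and
$F_+\geq\one_{(-\infty,0]}$, therefore pass to the limit. So the limit is again a
self-consistent Fermi state. Centring the ground states at boundary points
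gives such a state for $b_*$.

By \eqref{eq:compare}, this state satisfies
$\int_{B_R}|\nabla V-\nabla V(\cdot+\xi)|^2\leq CR$ for every tangential $\xi$.
Take $R=j^5$ and integrate over $|\xi|\leq j$. For large $j$, the ball $B_R(0)$
contains at least $cR^2/j^2$ disjoint balls of radius $j$ centred on the plane.
One of them, $B_j(y_j)$, satisfies
\[
 \int_{|\xi|\leq j}\int_{B_j(y_j)}|\nabla V-\nabla V(\cdot+\xi)|^2\leq C/j .
\]
A limit $V_*$ of the translates $V(\cdot+y_j)$ thus has a tangentially invariant
gradient. Being bounded, it depends only on $t$. Its Hamiltonian $h_*$ has no
eigenvalues, so $\N_*=\one(h_*<0)$.

For two such potentials, \eqref{eq:compare} gives
$R^2\int_{|t|<R/2}|V_1'-V_2'|^2\dd t\leq CR$. Their difference is therefore
constant, and it vanishes by the last bound in \eqref{eq:bulk}.
Lemma~\ref{lem:compare} on dyadic balls gives the first two bounds in
\eqref{eq:tails1d}. The third integral equals $-\int V_*\chi_R''\dd t$. If $q=0$,
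then $\Psi_*$ vanishes on a half-space. Unique continuation for
$|\Delta\Psi_*|\leq C|\Psi_*|$ gives $\rho_*=0$. Then $V_*''=\bar n$ for $t<0$,
which is impossible for bounded $V_*$.
\end{proof}

For $y\in\Gamma_L$, a subscript $y$ denotes the planar state attached to the
tangent plane at $y$. Thus $V_y(x)=V_*((x-y)\cdot\nn(y))$. From now on $L$ is
large and
\[
 \ell=L^{1/60}.
\]

\begin{proposition}[Approximation by the planar state]\label{prop:good}
Outside a subset of $\Gamma_L$ of area at most $CL^2\ell^{-2}$, every point $y$
has the following properties. First, $|V-V_y|\leq C/\ell$ on $B_\ell(y)$. Second,
for $G\in C^3([-M,0])$ the function $S=G(\hb)\Psi-G(\hb_y)\Psi_y$ satisfies
\begin{equation}\label{eq:Psiclose}
 |S|+|\nabla S|\leq C\norm G_{C^3}\,\ell^{-1/25}\qquad\text{on }B_{\ell/4}(y).
\end{equation}
We call these points \emph{good}.
\end{proposition}
\begin{proof}
Let $R=L^{1/3}=\ell^{20}$ and $y_0\in\Gamma_L$. In $B_{2R}(y_0)$, the set $D_L$
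and the tangent half-space differ by a set of volume $O(R^4/L)=O(R)$. Hence
$\int_{B_R(y_0)}|\nabla(V-V_{y_0})|^2\leq CR$ by \eqref{eq:compare}. For
$y\in\Gamma_L\cap B_{R/2}(y_0)$ we have
$|\nabla(V_y-V_{y_0})|\leq CR^2/L=C/R$ on $B_{2\ell}(y)$, since $V_*'$ is bounded
and Lipschitz. Integrating in $y$ and covering $\Gamma_L$ gives
\[
 \int_{\Gamma_L}\int_{B_{2\ell}(y)}|\nabla(V-V_y)|^2\dd x\dd S(y)
 \leq CL^2\ell^2/R .
\]
The inner integral is therefore at most $\ell^{-16}$ outside a set of area
$CL^2\ell^{-2}$. Fix $y$ outside this set. The gradient of $V-V_y$ is uniformly
$\frac12$-H\"older. If its size is $s$ at a point of $B_\ell(y)$, the inner
integral is at least $cs^8$. Thus $s\le C\ell^{-2}$, and $V-V_y$ oscillates by
at most $C/\ell$ on $B_\ell(y)$. Apply the last bound in \eqref{eq:bulk} to both
states, with centre $y-\ell\nn(y)/2$ and radius $\ell/20$. This fixes the
constant and proves the first property.

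Let $\theta$ be the cutoff of $B_{\ell/2}(y)$. The operator $\theta h_y-h\theta$
has norm $O(1/\ell)$ from $H^1$ to $L^2$. For bounded nonreal $\zeta$ it follows
that
\[
 \norm{(h-\zeta)^{-1}\theta-\theta(h_y-\zeta)^{-1}}
 \leq C\ell^{-1}|\operatorname{Im}\zeta|^{-2}.
\]
The same holds with $h_y$ in place of $h$. The Helffer--Sj\"ostrand formula
\cite[Chapter~2]{Davies} then gives
\begin{equation}\label{eq:HS}
 \norm{(F(h)-F(h_y))\theta}\leq C\norm F_{C^3}/\ell,
 \qquad F\in C_c^3(-M-1,2).
\end{equation}
Let $h_1=-\partial_t^2+V_*$. Integration over the tangential momentum shows that
$\one(h_*\leq s)(x,x)$ has $s$-derivative $(4\pi)^{-1}\one(h_1<s)(t,t)$, which is
bounded for $s\le1$.

For small $\alpha>0$ choose $F_\alpha,K_\alpha$ with values in $[0,1]$ and $C^3$
norms $O(\alpha^{-3})$, as follows. The function $F_\alpha$ equals $1$ on
$[-M,-\alpha]$ and $0$ on $[0,\infty)$. The function $K_\alpha$ equals $1$ on
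$[-\alpha,0]$ and is supported in $[-2\alpha,\alpha]$. Let $g$ be supported in a
unit ball inside $B_{\ell/2}(y)$, and normalize $\norm G_{C^3}=1$. For either
state,
\[
 \norm{G(\hb)(\N^{1/2}-F_\alpha(h))g}\leq\norm{K_\alpha(h)g}.
\]
The bound on the spectral density gives
$\norm{K_\alpha(h_y)g}\leq C\alpha^{1/2}\norm g$. Using \eqref{eq:HS} for
$K_\alpha$ and for $GF_\alpha$, and taking $\alpha=\ell^{-2/7}$, we obtain
\[
 \Bigl|\int g(x)S(x)\dd x\Bigr|
 \leq C(\alpha^{1/2}+\alpha^{-3}\ell^{-1})\norm g\leq C\ell^{-1/7}\norm g .
\]
Finally, $S$ is bounded in $C^2$. Taking for $g$ a mollifier of radius $s$ and
its derivatives gives $|S|+|\nabla S|\leq C(s+s^{-5/2}\ell^{-1/7})$. Choose
$s=\ell^{-2/49}$.
\end{proof}

\section{The response operator}\label{sec:response}

The first two lemmas concern any Fermi state with $|V|+|\nabla V|\leq M$.

\begin{lemma}[Locality]\label{lem:locality}
We have $|\cJ Y|^2\leq4\sigma(|Y|^2+|\nabla Y|^2)$ and, for every $x_0$,
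\begin{equation}\label{eq:loc}
 \norm{\cY\E}_{H^1(B_1(x_0))}^2\leq C\int e^{-c|x-x_0|}\sigma|\E|^2\dd x .
\end{equation}
For smooth $\E$,
\begin{gather}
 HX_\E\Psi=[-\Delta,X_\E]\Psi-2(\E\cdot\nabla V)\Psi,\label{eq:comm}\\
 \norm{\cY\E}_{H^1(B_1(x_0))}^2\leq\frac C{|\lambda|}\int e^{-c|x-x_0|}
 \Bigl(|\E|^2|\nabla V|^2+\sum_{j=1}^3|\nabla^j\E|^2\Bigr)\dd x .\label{eq:slow}
\end{gather}
The constants are also uniform for real $\lambda\leq-1$.
\end{lemma}
\begin{proof}
The resolvents $(H\mp z)^{-1}$ are bounded from $H^{-1}$ to $H^1$, uniformly in
the stated ranges. For a real Lipschitz function $\psi$, the operator
$e^\psi He^{-\psi}-H$ has norm $O(\norm{\nabla\psi}_\infty)$ from $H^1$ to
$H^{-1}$ when this quantity is small. Hence the resolvents remain bounded with
the weight $e^{-c|x-x_0|/2}$; this is the argument of Combes and Thomas
\cite{CombesThomas}. Now
\[
 2H(H^2-\lambda)^{-1}=(H-z)^{-1}+(H+z)^{-1},\quad
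 2z(H^2-\lambda)^{-1}=(H-z)^{-1}-(H+z)^{-1}.
\]
The weighted $H^{-1}$ norm of $X_\E\Psi$ is bounded by the weighted $L^2$ norm of
$\sigma^{1/2}\E$. This proves \eqref{eq:loc}. Identity \eqref{eq:comm} follows
from $H\Psi=0$. Since $\Psi$ is bounded in $C^2$, it gives \eqref{eq:slow}
through $\cY\E=(H^2-\lambda)^{-1}HX_\E\Psi$.
\end{proof}

The weighted bounds extend all these operators to fields of polynomial growth.
Integrating \eqref{eq:loc} in $x_0$ gives
$\norm{\cY\E}_{H^1}\leq C\norm{\sigma^{1/2}\E}$, and
\begin{equation}\label{eq:form}
 |\pair{\E'}{T\E}|+|\pair{\E'}{\Pi\E}|
 \leq Ce^{-c\operatorname{dist}(\operatorname{supp}\E,\operatorname{supp}\E')}
 \norm{\sigma^{1/2}\E}\,\norm{\sigma^{1/2}\E'} .
\end{equation}
For the ground state, Proposition~\ref{prop:bounds} now shows that
$\Pi:\cX_-\to\cX_+$ is bounded uniformly in $L$, and that
$\norm{\cJ Y}_+\leq C\norm Y_{H^1}$.

Let $\cS_\lambda\subset\C$ be the closed convex cone generated by $1$ and
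$-1/\lambda$. Its aperture is less than $\pi$, and it contains $1/(s-\lambda)$
for all $s\geq0$.

\begin{lemma}[Charge conservation and passivity]\label{lem:gauge}
For Lipschitz $f$,
\begin{equation}\label{eq:gauge}
 \Pi\nabla f=-\cJ(H^2-\lambda)^{-1}(f\Psi),\qquad
 \diver\Pi\E=2\pair\Psi{(H^2-\lambda)^{-1}X_\E\Psi}_\hh .
\end{equation}
For $f\in C_c^\infty(\R^3)$ we have
$\pair{\nabla\bar f}{\Pi\nabla f}\in\cS_\lambda$.
\end{lemma}
\begin{proof}
We have $X_{\nabla f}\Psi=-H(f\Psi)$, so
$\cY\nabla f=-f\Psi-\lambda(H^2-\lambda)^{-1}(f\Psi)$. Since
$\cJ(f\Psi)=-2\rho\nabla f$, the first identity follows. The second is its
transpose.

By symmetry, it suffices to prove the last claim for real $f$. Then
\[
 \pair{\nabla f}{\Pi\nabla f}=2\pair{f\Psi}{H(H^2-\lambda)^{-1}f\Psi}.
\]
Identify $f\Psi$ with the Hilbert--Schmidt operator $f\N^{1/2}$, on which $H$
acts as $[h,\cdot]$. Left multiplication by $\N$ commutes with this action. The
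spectral measure of $f\N^{1/2}$ is therefore the sum of those of
$\N^{1/2}f\N^{1/2}$ and $(1-\N)^{1/2}f\N^{1/2}$. The first operator is
self-adjoint, and taking adjoints reverses the sign of $[h,\cdot]$. Its measure
is thus even, and it does not contribute to the integral of $s/(s^2-\lambda)$.
The second measure is supported in $[0,\infty)$, because $h\geq0$ on
$\ran(1-\N)$ and $h\leq0$ on $\ran\N$.
\end{proof}

\begin{lemma}[Comparison with the planar response]\label{lem:response}
If $y$ is good, $|x_0-y|\leq\ell/8$, and $\E$ is bounded, then
\[
 \norm{(\Pi-\Pi_y)\E}_{L^2(B_1(x_0))}\leq C\ell^{-1/25}\norm\E_\infty .
\]
\end{lemma}
\begin{proof}
Integrate over the curve at distance $\frac12\operatorname{Im}z$ from $[-M,0]$.
With $h$ acting in $x$,
\[
 (H\mp z)^{-1}X_\E\Psi=\frac1{2\pi\ii}\oint
 (h-\zeta\mp z)^{-1}X_\E(\zeta-\hb)^{-1}\Psi\dd\zeta .
\]
Compare this with the same formula for the state at $y$, in norms with the
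weight $e^{-c|x-x_0|/2}$. By \eqref{eq:Psiclose} with $G(s)=(\zeta-s)^{-1}$, the
two sources differ by $O(\ell^{-1/25}+e^{-c\ell})\norm\E_\infty$ in weighted
$H^{-1}$. The two resolvents differ by
$(h-\zeta\mp z)^{-1}(V_y-V)(h_y-\zeta\mp z)^{-1}$. Applied to the source, the
last factor gives a function bounded in $H^1$ of every unit ball by
$C\norm\E_\infty$. This term therefore contributes
$O(\ell^{-1}+e^{-c\ell})\norm\E_\infty$. Hence $\cY\E$ and $\cY_y\E$ are close in
$H^1(B_1(x_0))$. The coefficients of $\cJ$ and the density $\rho$ are compared
by \eqref{eq:Psiclose} with $G=1$.
\end{proof}

\section{Surface moments and the Feibelman parameter}\label{sec:planar}

The planar response commutes with tangential translations and with rotations
about $\nn$. It therefore maps a field $g(t)\nn$ to a field of the same form,
which we write as $(\Pi_*g)(t)\nn$. We use the same notation for $T_*$. For a
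constant tangential field, \eqref{eq:comm} vanishes, so
\begin{equation}\label{eq:tangential}
 \Pi_*\E_\tau=-2\lambda^{-1}\rho_*\E_\tau .
\end{equation}
Put $\one_+=\one_{t>0}$. Let $\eps(t)$ equal $\eps$ for $t<0$ and $1$ for $t>0$,
and let $e_0=1/\eps(t)$. This is the classical normal field with unit electric
displacement.

\begin{theorem}[The parameter $d_\perp$]\label{thm:d}
The operator $1+\Pi_*$ is invertible on $L^2(\R)$ and on uniformly locally
square-integrable functions. Define
\[
 e=(1+\Pi_*)^{-1}1,\qquad u=e-e_0,\qquad
 d_\perp(\lambda)=\int_0^\infty(1-e)\dd t .
\]
The function $e$ is bounded and uniformly $\frac12$-H\"older, and the integral
converges absolutely. For $R\geq8$,
\begin{equation}\label{eq:u}
 \norm u_{L^2(|t|>R)}\leq CR^{-1/6},\qquad
 \int\chi_Ru\dd t=-(1-\eps^{-1})d_\perp+O(1/R).
\end{equation}
There is a positive measure $\nu$ on $[0,\infty)$, of mass $2q$, such that
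\begin{equation}\label{eq:rep}
 d_\perp(\lambda)=\frac1{\omega_p^2-\lambda}
 \Bigl(2q+\omega_p^2\int\frac{\dd\nu(s)}{s-\lambda}\Bigr).
\end{equation}
In particular, $d_\perp(\lambda)>0$ for $\lambda<0$, and
$-\lambda d_\perp(\lambda)\to\omega_p^2q/\bar n$ as $\lambda\to-\infty$.
\end{theorem}
\begin{proof}
Let $I_j=[j,j+1]$ and $\sigma_j=\sup_{I_j}\sigma_*$. Lemma~\ref{lem:locality}
gives
\begin{equation}\label{eq:blocks}
 \norm{\one_{I_j}\Pi_*\one_{I_m}}\leq C(\sigma_j\sigma_m)^{1/2}e^{-c|j-m|}.
\end{equation}
So $\Pi_*$ is bounded on $L^2(\R)$. Apply Lemma~\ref{lem:gauge} to
$f=\theta(x_\tau/R)F(t)$, with $\theta$ and $F$ smooth and compactly supported.
Divide by $R^2$ and let $R\to\infty$. By locality,
$\pair{\bar F'}{\Pi_*F'}\in\cS_\lambda$. Such derivatives are dense in
$L^2(\R)$, so
\begin{equation}\label{eq:cone}
 \pair{\bar g}{\Pi_*g}\in\cS_\lambda .
\end{equation}
By truncation and \eqref{eq:blocks}, this holds whenever
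$\sigma_*^{1/2}g\in L^2(\R)$ and $g$ is uniformly locally square integrable.
After multiplication by a phase, $1+\Pi_*$ is coercive, hence invertible on
$L^2(\R)$. The Schur test and \eqref{eq:blocks} give
$\norm{e^\psi\Pi_*e^{-\psi}-\Pi_*}\leq C\norm{\psi'}_\infty$ for small
$\norm{\psi'}_\infty$. The blocks of $(1+\Pi_*)^{-1}$ therefore decay
exponentially too, and the inverse acts on uniformly locally square-integrable
functions. By \eqref{eq:gauge}, $e'=-(\Pi_*e)'$ belongs to this class. This
gives the regularity of $e$.

Put $\beta=(1+\Pi_*)^{-1}\Pi_*\one_+$. By \eqref{eq:tails1d} and
Lemma~\ref{lem:local}, $\sum_{j>R}\sigma_j\leq C/R$. The block estimates then
give
\begin{equation}\label{eq:beta}
 \sum_{|j|>R}\norm\beta_{L^2(I_j)}\leq C/R .
\end{equation}
Next we use a rigid displacement of the electrons, as in the force sum rule of
\cite{Liebsch}. For the constant field $\nn$, \eqref{eq:comm} reads
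$HX_\nn\Psi_*=-2V_*'\Psi_*$. By \eqref{eq:gauge} with $f=V_*'$,
\[
 T_*1=2\Pi_*V_*''=-2\Pi_*(\rho_*-b_*).
\]
Since $\lambda\Pi_*1=T_*1-2\rho_*$, it follows that
\[
 (1+\Pi_*)\bigl(\lambda+2(\rho_*-b_*)\bigr)=\lambda-2b_*
 =\lambda-\omega_p^2+\omega_p^2\one_+ .
\]
Apply the inverse, and use $(1+\Pi_*)^{-1}\one_+=\one_+-\beta$ and
$(\lambda-\omega_p^2)e_0=\lambda-\omega_p^2\one_+$. We obtain
\begin{equation}\label{eq:uformula}
 (\lambda-\omega_p^2)u=2(\rho_*-b_*)+\omega_p^2\beta .
\end{equation}
Thus $u$ is integrable on $(0,\infty)$. By symmetry,
\[
 \int_\R\beta=\pair e{\Pi_*\one_+}=\pair{\Pi_*e}{\one_+}=d_\perp .
\]
Since $1-\eps^{-1}=\omega_p^2/(\omega_p^2-\lambda)$, the estimates \eqref{eq:u}
follow from \eqref{eq:tails1d}, \eqref{eq:beta}, and \eqref{eq:uformula}.

Integrating \eqref{eq:uformula} over $t>0$ gives
\[
 (\omega_p^2-\lambda)d_\perp=2q+\omega_p^2\mathfrak m(\lambda),\qquad
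 \mathfrak m=\pair{\one_+}\beta .
\]
The function $\mathfrak m$ is holomorphic off $[0,\infty)$. With $g=\one_+-\beta$
we have $\beta=\Pi_*g$ and $\one_+=\bar g+\bar\beta$. Hence
$\mathfrak m=\pair{\bar g}{\Pi_*g}+\norm\beta^2\in\cS_\lambda$. So $\mathfrak m$
has nonnegative imaginary part in the upper half-plane and is nonnegative on the
negative axis. Every such function equals
$\mathfrak m_\infty+\int\dd\nu(s)/(s-\lambda)$, with $\mathfrak m_\infty\ge0$ and
$\nu$ a positive measure on $[0,\infty)$ \cite{KacKrein}.

Let $\lambda\to-\infty$. Then $\norm{(1+\Pi_*)^{-1}}\leq1$ by \eqref{eq:cone},
and $\norm{\Pi_*\one_+}\leq C/|\lambda|$ by the uniformity in
Lemma~\ref{lem:locality}. Therefore
\[
 -\lambda\mathfrak m=-\lambda\pair{\one_+}{\Pi_*\one_+}+O(|\lambda|^{-1})
 =2q-\pair{\one_+}{T_*\one_+}+O(|\lambda|^{-1}).
\]
The form of $T_*$ is uniformly bounded on $L^2(\sigma_*\dd t)$, and by
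\eqref{eq:slow} it tends to zero on smooth compactly supported functions. Thus
$-\lambda\mathfrak m\to2q$. This forces $\mathfrak m_\infty=0$ and gives the mass
of $\nu$.
\end{proof}

By Gauss's law, the induced charge density is $e'$. Estimate \eqref{eq:u} also
holds for the cutoff $\chi(s)+s\chi'(s)$. Integration by parts then gives
\[
 d_\perp=\lim_{R\to\infty}\frac{\int\chi_R\,t\,e'\dd t}{\int\chi_R\,e'\dd t}.
\]
This is Feibelman's definition of $d_\perp$ as the centroid of the induced
charge. The smooth cutoff removes any need for absolute convergence of the
moment in the metal.

\section{A controlled far-field approximation}\label{sec:farfield}

We return to the particle and put
\[
 W=\Pi-\Pi_0=-\lambda^{-1}\bigl(2(\rho-b)-T\bigr).
\]
Call a field $\E\in\cX_-$ \emph{macroscopic} if $|\nabla^j\E|\leq CL^{-j}$ on
$\R^3\setminus\Gamma_L$ for $0\le j\leq4$. For such fields, the deviation from
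the Drude law is concentrated at the surface.

\begin{lemma}[Estimates away from the surface]\label{lem:away}
For macroscopic $\E,\E'$ and $32\leq R\leq c_0L/4$,
\begin{gather}
 \norm{W(1-\chi_R)\E}_+\leq CLR^{-1/6},\qquad
 \norm{W\E}_++\norm{\cY\E}_{H^1}\leq CL,\label{eq:away1}\\
 |\pair{(1-\chi_R)\E'}{W\E}|\leq CL^2R^{-1/3}+CL^3e^{-cR}.\label{eq:away2}
\end{gather}
The first estimate also holds for $8\le R\le32$.
\end{lemma}
\begin{proof}
Write $(1-\chi_R)\E=\E_R^++\E_R^-$, with supports in the vacuum and in the metal.
By \eqref{eq:tails}, $\norm{\sigma^{1/2}\E_R^+}^2\leq CL^2/R$. Also
$\norm{\nabla^j\E_R^-}^2\leq CL^2/R$ for $1\le j\le4$. Now \eqref{eq:loc},
\eqref{eq:slow}, and \eqref{eq:tails} give
$\norm{\cY\E_R^\pm}_{H^1}\leq CLR^{-1/2}$. Moreover,
$\norm{(\rho-b)\E_R^\pm}_+\leq CLR^{-1/6}$ by \eqref{eq:tails} and
Proposition~\ref{prop:bounds}. This proves the first bound. The second follows
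by taking $R=8$, since $\norm{\chi_8\E}\leq CL$.

For \eqref{eq:away2}, the vacuum part satisfies
\[
 |\pair{\E_R'^+}{W\E}|\leq C\int_{t>R}\rho
 +C\norm{\sigma^{1/2}\E_R'^+}\,\norm{\cY\E}_{H^1}\leq CL^2R^{-1/2}.
\]
Put $\A'=\E_R'^-$ and $\A=\E_{R/4}^-$. Since $\rho-b=-\Delta V$,
\[
 \Bigl|\int(\rho-b)\A'\cdot\E\Bigr|
 =\Bigl|\int\nabla V\cdot\nabla(\A'\cdot\E)\Bigr|\leq CL^2/R .
\]
The supports of $\A'$ and $\E-\A$ are at distance at least $R/2$. By
\eqref{eq:form}, $\pair{\A'}{T(\E-\A)}=O(L^3e^{-cR})$.

It remains to estimate $\pair{\A'}{T\A}$. Use
\[
 \lambda H(H^2-\lambda)^{-1}=-H+H\,\bigl[H(H^2-\lambda)^{-1}\bigr]\,H .
\]
By \eqref{eq:comm}, $HX_\A\Psi$ and $HX_{\A'}\Psi$ have norms $O(LR^{-1/2})$, so
the second term contributes $O(L^2/R)$. For the first, note that $X_{\A'}$ is
antisymmetric and $[-\Delta,X_\A]$ is symmetric. Hence
\[
 \pair{X_{\A'}\Psi}{HX_\A\Psi}
 =\tfrac12\pair\Psi{[[-\Delta,X_\A],X_{\A'}]\Psi}
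 -2\int(\A\cdot\nabla V)\diver(\rho\A').
\]
The double commutator has order two, and each of its terms carries four
derivatives in total. Its coefficients are therefore bounded by
$C\sum_{2\leq i+j\leq4}|\nabla^i\A||\nabla^j\A'|$, whose integral is $O(L^2/R)$.
The last integral equals
\[
 \bar n\int(\A\cdot\nabla V)\diver\A'
 -\int(\rho-\bar n)\,\A'\cdot\nabla(\A\cdot\nabla V).
\]
By \eqref{eq:tails}, these terms are $O(L^2/R)$ and $O(L^2R^{-1/3})$.
\end{proof}

\begin{lemma}[Uniform stability]\label{lem:stable}
The operator $\Id-\cG\Pi_0$ is invertible on $\cX_-$. For large $L$, so is
$\Id-\cG\Pi$, and its inverse is bounded uniformly in $L$.
\end{lemma}
\begin{proof}
Rescale to the particle size, so that only $\Pi$ depends on $L$. Put
$A_L=\Id+\cP\Pi$. A solution of $A_L\E=\mathbf S$ has the form
$\E=\mathbf S+\mathbf g$, where $\mathbf g\in\cP L^2$ and
$\cP(\Id+\Pi)\mathbf g=-\cP\Pi\mathbf S$. By Lemma~\ref{lem:gauge}, this problem
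is coercive up to a phase, uniformly in $L$. So $A_L^{-1}$ is uniformly bounded
on $\cX_-$. The same argument applies to $A_0=\Id+\cP\Pi_0$. With
$B_L=\Pi A_L^{-1}$ and $B_0=\Pi_0A_0^{-1}$, we have
\[
 \Id-\cG\Pi=(\Id-\cK B_L)A_L,\qquad \Id-\cG\Pi_0=(\Id-\cK B_0)A_0 .
\]
Suppose that $\E=\cG\PP$ with $\PP=\Pi_0\E$. The outgoing resolvent gives
$\operatorname{Im}\pair{\bar\PP}{\cG\PP}\geq0$, whereas
$\operatorname{Im}\pair{\bar\PP}\E=-\operatorname{Im}\eps\int_D|\E|^2$. Since
$\operatorname{Im}\eps>0$, we get $\PP=0$ and $\E=0$. By compactness of $\cK$, the
operators $\Id-\cK B_0$ and $\Id-B_0\cK$ are invertible.

By \eqref{eq:away1}, $W\E=O(L^{-1/2})$ in the rescaled norm of $\cX_+$ for each
fixed $\E\in C_c^\infty$. Thus $\Pi\to\Pi_0$ strongly, and then $B_L\to B_0$
strongly. Since $\cK$ is compact, $B_L\cK\to B_0\cK$ in norm. The identity
$(\Id-\cK B_L)^{-1}=\Id+\cK(\Id-B_L\cK)^{-1}B_L$ completes the proof. The argument
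applies along any convergent sequence of parameters $(\lambda,\kappa)$, which
gives uniformity in them.
\end{proof}

The Drude solution is macroscopic, with constant $C\norm{\mathbf a}$. To see
this, write $\E_0=\mathbf S+\nabla\varphi$ with $\nabla\varphi=-\cP\Pi_0\E_0$ and
put $\eps_D=1+\Pi_0$. Then $-\Delta\mathbf S=k^2\eps_D\E_0$ and
$\diver(\eps_D(\mathbf S+\nabla\varphi))=0$. The second equation is strongly
elliptic up to a phase. Regularity for scalar transmission problems
\cite[Chapter~4]{McLean} therefore gives smoothness up to $\Gamma_L$ from each
side by iteration. Put $p=E_{0,n}^+$ and $\E_\tau=\E_{0,\tau}$ on $\Gamma_L$. In
the collar,
\begin{equation}\label{eq:E0}
 \E_0=\E_\tau+p\,e_0(t)\nn+O(|t|\norm{\mathbf a}/L).
\end{equation}

We correct $\E_0$ by the planar profile. Set
\[
 r=\ell^{1/50}=L^{1/3000},\qquad
 \U=p\,u(t)\nn\,\one_{|t|<4r},\qquad \E^\app=\E_0+\U .
\]
The planar theory predicts that $W\E^\app$ is close to
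\[
 \Z=-\eps(t)\,p\,u(t)\nn-2\lambda^{-1}(\rho_*-b_*)(t)\,\E_\tau .
\]

\begin{lemma}[The surface layer]\label{lem:layer}
For $\norm{\mathbf a}=1$,
\[
 \norm{W\E^\app-\Z}_{L^2(|t|<2r)}\leq CLr^{-3/2},\qquad
 \norm{\one_{|t|>2r}W\E^\app}_+\leq CLr^{-1/6}.
\]
\end{lemma}
\begin{proof}
Let $y$ be good and $x_0=y+t_0\nn(y)$ with $|t_0|\leq2r$. Put
$t_y=(x-y)\cdot\nn(y)$ and $\E^y=\E_\tau(y)+p(y)e(t_y)\nn(y)$. On $B_r(x_0)$ we
have $t-t_y=O(r^2/L)$. By \eqref{eq:E0} and the H\"older continuity of $e$, it
follows that $\E^\app-\E^y=O(rL^{-1/2})$ there. Both fields are bounded on
$\R^3$. Lemmas~\ref{lem:locality} and~\ref{lem:response} give
\[
 \norm{\Pi\E^\app-\Pi_y\E^y}_{L^2(B_1(x_0))}
 \leq C(rL^{-1/2}+e^{-cr}+\ell^{-1/25})\leq Cr^{-2}.
\]
By \eqref{eq:tangential} and $\Pi_*e=1-e$,
\[
 \Pi_y\E^y=p(y)(1-e(t_y))\nn(y)-2\lambda^{-1}\rho_*(t_y)\E_\tau(y).
\]
We may replace $(y,t_y)$ by the collar coordinates of $x$ at a cost
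$O(rL^{-1/2})$. Subtracting
$\Pi_0\E^\app=(\eps(t)-1)(\E_\tau+pe\nn)+O(r/L)$, we find
$\norm{W\E^\app-\Z}_{L^2(B_1(x_0))}\leq Cr^{-2}$. If $y$ is not good, this norm
is still bounded. Square it and integrate in $(y,t_0)$. The result is at most
$CL^2r(r^{-4}+\ell^{-2})$, which proves the first estimate.

For the second, write
$\E^\app=\chi_{r/2}\E^\app+(1-\chi_{r/2})\E_0+(1-\chi_{r/2})\U$. The first term is
supported in $|t|\leq r$, so its contribution on $|t|>2r$ is $O(L^{3/2}e^{-cr})$
by locality. The other two are controlled by \eqref{eq:away1} and \eqref{eq:u}.
\end{proof}

We now define the classical quantities in the surface law. In units of the
particle size, let $f_0=\jump{E_{0,n}}=(1-\eps^{-1})E_{0,n}^+$ on $\Gamma$, and
define $\cL$ by
\begin{equation}\label{eq:L}
 \int_{\Sph}\cL v\cdot\mathbf a'\dd S
 =-\frac{\kappa^2}{4\pi}\int_\Gamma v\,E'^{\,+}_{0,n}\dd S .
\end{equation}
By Lorentz reciprocity, $\cL v$ is the far field of the outgoing Drude solution
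with $\jump{\E_\tau}=\nabla_\Gamma v$ and continuous tangential magnetic field.
It is the observation map of \cite[Section~7]{ALRY}.

\begin{theorem}[Feibelman's law]\label{thm:main}
Let $\delta=1/18000$. There are $C,\eta_0>0$ such that, for $0<\eta<\eta_0$, the
quantum scattering problem in \eqref{eq:scattering} has a unique solution, and
\begin{align}
 \norm{\FF_\eta-\FF_0+\eta\,d_\perp(\lambda)\,\cL f_0}_{L^2(\Sph)}
 &\leq C\eta^{1+\delta}\norm{\mathbf a},\label{eq:main}\\
 \eta^{3/2}\norm{\E-\E_0-\U}_-&\leq C\eta^{1/2+\delta}\norm{\mathbf a}.
 \label{eq:field}
\end{align}
The constants depend only on $D$, $\bar n$, and the compact set of parameters
$(\omega,\gamma,\kappa)$.
\end{theorem}

The factor $\eta^{3/2}$ converts the norm to units of the particle size. In
these units the layer field $\U$ is of order $\eta^{1/2}$, so \eqref{eq:field}
resolves the field inside the layer.

\begin{proof}
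Unique solvability is Lemma~\ref{lem:stable}. Normalize
$\norm{\mathbf a}=\norm{\mathbf a'}=1$, and note that $r^{-1/6}=\eta^\delta$. Put
$\Z_\tau=-2\lambda^{-1}(\rho_*-b_*)\E_\tau\one_{|t|<2r}$. By
Lemma~\ref{lem:layer} and \eqref{eq:u},
\[
 \Pi_0\U+W\E^\app=-\U+\Z_\tau+O_{\cX_+}(Lr^{-1/6}).
\]
The residual of the approximation is therefore
\begin{align*}
 (\Id-\cG\Pi)\E^\app-\E^\inc&=\U-\cG(\Pi_0\U+W\E^\app)\\
 &=(\Id+\cG)\U-\cG\Z_\tau+O_{\cX_-}(Lr^{-1/6}).
\end{align*}
Let $g_1$ and $g_2$ be the primitives, vanishing at $-\infty$, of
$u\one_{|t|<4r}$ and $-2\lambda^{-1}(\rho_*-b_*)\one_{|t|<2r}$. Both are $O(r)$.
With $\chi_\sharp=\chi_{c_0L/4}$,
\[
 \U=\nabla(g_1p\chi_\sharp)+O_{\cX_+}(rL^{1/2}),\qquad
 \Z_\tau=\curl(g_2\chi_\sharp\,\E_\tau\times\nn)+O_{\cX_+}(rL^{1/2}).
\]
The operator $\Id+\cG$ annihilates compactly supported gradients, and
\eqref{eq:curl} applies to the curl. The residual is thus $O(Lr^{-1/6})$.
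Lemma~\ref{lem:stable} gives $\norm{\E-\E^\app}_-\leq CLr^{-1/6}$, which is
\eqref{eq:field}.

We turn to the far field. Insert $\E'^{\,\inc}=\E_0'-\cG\Pi_0\E_0'$ and use the
symmetry of $\cG$ together with \eqref{eq:scattering}. This gives the exact
identity
\[
 \pair{\E'^{\,\inc}}{\Pi\E-\Pi_0\E_0}=\pair{\E_0'}{W\E}.
\]
Split the right side as
\[
 \pair{\chi_r\E_0'}{W\E^\app}+\pair{(1-\chi_r)\E_0'}{W\E_0}
 +\pair{W(1-\chi_r)\E_0'}\U+\pair{W\E_0'}{\E-\E^\app}.
\]
The last three terms are $O(L^2r^{-1/6})$, by Lemma~\ref{lem:away}, the bound
$\norm\U\leq CL$, and the field estimate just proved. In the first term,
$\norm{\chi_r\E_0'}\leq CLr^{1/2}$. Lemma~\ref{lem:layer} therefore allows us to
replace $W\E^\app$ by $\Z$, with error $O(L^2/r)$. Let $p'$ and $\E_\tau'$ be the
traces of $\E_0'$. By \eqref{eq:E0} and $e_0\eps(t)=1$,
\begin{align*}
 \pair{\chi_r\E_0'}\Z={}&-L^2\int_\Gamma pp'\dd S\int\chi_ru\dd t\\
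 &-\frac{2L^2}\lambda\int_\Gamma\E_\tau\cdot\E_\tau'\dd S
 \int\chi_r(\rho_*-b_*)\dd t+O(Lr^2).
\end{align*}
The tangential term is $O(L^2/r)$ by \eqref{eq:tails1d}. This is the statement
$d_\parallel=0$. Using \eqref{eq:u} in the normal term, we conclude that
\[
 \pair{\E_0'}{W\E}=L^2(1-\eps^{-1})d_\perp\int_\Gamma pp'\dd S+O(L^2r^{-1/6}).
\]
Multiply by $\kappa^2\eta^3/(4\pi)$ and use \eqref{eq:far} and \eqref{eq:L}. The
supremum over $\mathbf a'$ gives \eqref{eq:main}.
\end{proof}

The theorem also justifies the regularized surface model of \cite{ALRY}, with
the microscopic coefficient in place of the hydrodynamic one.

\begin{corollary}[An effective transmission problem]\label{cor:effective}
Suppose also that $\omega$ stays in a compact subset of $(0,\omega_p)$. In units
of the particle size, impose on the Drude equations the conditions
\[
 \jump{\E_\tau}=\nabla_\Gamma v,\qquad \jump{\mathbf H_\tau}=0,\qquad
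 (\Id-\eta\Delta_\Gamma)v=-\eta\,d_\perp(\lambda)(\eps-1)E_n^- ,
\]
where $\mathbf H$ is the magnetic field. For small $\eta$ this problem has a
unique solution with $v\in H^{1/2}(\Gamma)$. Its far field differs from
$\FF_\eta$ by at most $C\eta^{1+\delta}\norm{\mathbf a}$ in $L^2(\Sph)$.
\end{corollary}
\begin{proof}
Let $\mathcal Tv$ be the value of $(\eps-1)E_n^-$ produced by the jump
$\nabla_\Gamma v$. By \cite[Lemma~7.1]{ALRY}, $\mathcal T$ is bounded from
$H^{1/2}(\Gamma)$ to $H^{-1/2}(\Gamma)$, and $\cL$ is bounded on
$H^{-1/2}(\Gamma)$. Put $R_\eta=(\Id-\eta\Delta_\Gamma)^{-1}$. The problem is
equivalent to $f=f_0-\eta d_\perp\mathcal TR_\eta f$, with
$v=-\eta d_\perp R_\eta f$. As in \cite{ALRY}, $\eta\mathcal TR_\eta$ has norm
$O(\eta^{1/2})$ on $H^{-1/2}(\Gamma)$. Hence $f$ exists, is unique, and equals
$f_0+O(\eta^{1/2}\norm{\mathbf a})$. Since $f_0$ is smooth, the far field is
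$\FF_0-\eta d_\perp\cL f_0+O(\eta^{3/2}\norm{\mathbf a})$. Now apply
\eqref{eq:main}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For a jellium particle of any smooth shape and any density, the first quantum
correction to Drude scattering in the Hartree theory is Feibelman's normal
dipole layer. Its strength is determined by the flat surface, whose equilibrium
and response are constructed here from the same equations. The tangential
parameter vanishes because the equilibrium layer is neutral. The normal
parameter carries a spectral weight fixed by the electrons outside the jellium
edge.

The result has definite limits. The exponent $\delta$ reflects crude
interpolation in Proposition~\ref{prop:good}, and we do not know the optimal
value. In particular, we do not reach the $O(\eta^2)$ remainder available for
the hard-wall fluid. The damping is fixed, so the theorem describes the change
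in the scattering response and does not locate undamped resonances. The
distances between components are proportional to the particle size, which
excludes tunnelling across microscopic gaps. Finally, exchange and correlation
are absent. They destroy the convexity behind Lemma~\ref{lem:compare}, and their
inclusion would require a stability condition on the surface profile.

\end{document}
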